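\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\def\R{{\bf R}}
\def\C{{\bf C}}
\def\ve{\varepsilon}
\def\Re{\mathop{\rm Re}}
\def\diag{\mathop{\rm diag}}
\def\hb{\hfill\vrule height0.18cm width0.14cm}

\title{A short proof that the charged and classical three-body problems\\
have the same linearization at elliptic triangle solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Zhou and Long (\cite{ZL}, 2015): the
linearization of the planar charged three-body problem at an elliptic triangle solution is
equivalent to that of the classical problem at an elliptic Lagrange solution. We linearize the
equations for the three sides and take one weighted sum of them. This yields the essential part
at once, as a single complex equation whose coefficient has modulus $\sqrt{9-\beta}$, where $\beta$
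is the mass parameter. The equivalence obtained is symplectic and independent of time.
\end{abstract}

\section{Main results}

Three particles with masses $m_j>0$ and charges $e_j\in\R$ move in the plane, which we identify
with $\C$. Under gravitational and Coulomb forces their positions $q_1,q_2,q_3$ obey
\begin{equation}\label{newton}
\ddot q_j=\sum_{k\ne j}m_k\delta_{jk}\,\frac{q_k-q_j}{|q_k-q_j|^3},
\qquad \delta_{jk}=1-\frac{e_je_k}{m_jm_k}.
\end{equation}
This is a Hamiltonian system with momenta $p_j=m_j\dot q_j$. The classical problem is the case
$\delta_{jk}=1$. Dividing masses and charges by the total mass, and lengths by its cube root,
preserves (\ref{newton}). We therefore choose units in which $m_1+m_2+m_3=1$.

A configuration $a=(a_1,a_2,a_3)$ is {\it central}, with multiplier $\mu\in\R$, if the right-hand
side of (\ref{newton}) at $q=a$ equals $-\mu a_j$ for each $j$. Then $q(t)=z(t)a$ solves
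(\ref{newton}) whenever $z(t)\in\C$ solves the Kepler equation $\ddot z=-\mu z/|z|^3$. We call $q$
an {\it elliptic triangle solution} if $a$ is not collinear and $z$ describes an ellipse, of
eccentricity $e\in[0,1)$. If $\theta_j$ is the angle of the triangle at $a_j$, the {\it mass
parameter} of $q$ is
\begin{equation}\label{beta}
\beta=\frac{36\,(m_2m_3\sin^2\theta_1+m_3m_1\sin^2\theta_2+m_1m_2\sin^2\theta_3)}{(m_1+m_2+m_3)^2}.
\end{equation}
In the classical problem the triangle is equilateral, $q$ is an elliptic Lagrange solution, and
$\beta=27(m_1m_2+m_2m_3+m_3m_1)$.

For Lagrange solutions, the study of linear stability began with Gascheau (\cite{Ga}, 1843) and
Routh (\cite{Rou}, 1875) in the circular case. It was extended to $e>0$ by Danby (\cite{Dan}, 1964)
and Roberts (\cite{Rob}, 2002). Meyer and Schmidt (\cite{MS}, 2005) split the linearized system into
a translation part, a Kepler part and an {\it essential part}. The dependence of the last on
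$(\beta,e)$ is described by Mart\'{\i}nez, Sam\`a and Sim\'o (\cite{MSS}, 2006), by Hu, Long and Sun
(\cite{HLS}, 2014), and by Hu and Wu (\cite{HW}, 2026).

For the charged problem, P\'erez-Chavela, Saari, Susin and Yan (\cite{PSSY}, 1996) determined the
triangular central configurations, and Alfaro and P\'erez-Chavela (\cite{AP}, 2008) treated linear
stability when $e=0$. Zhou and Long (\cite{ZL}, 2015) then reduced the charged case to the
classical one for every $e$. We prove their Theorem 1.1 in the following slightly more precise form.

\medskip
\noindent{\bf Theorem 1.1} {\it Suppose that all $\delta_{jk}>0$, and let $q$ be an elliptic
triangle solution of (\ref{newton}) with eccentricity $e\in[0,1)$ and mass parameter $\beta$. Then
$0<\beta\le9$, and the classical problem, for suitable positive masses, has an elliptic Lagrange
solution $\hat q$ with the same $e$, $\beta$ and period. A time-independent linear symplectic map
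transforms the linearized system at $q$ into the linearized system at $\hat q$. This map matches
the variations that keep the center of mass at the origin.}

\medskip
The proof in \cite{ZL} writes out the Meyer--Schmidt basis in terms of the angles, evaluates the
Hessian of the potential in it by a long trigonometric computation, and diagonalizes the result.
The bound $\beta\le9$ is obtained separately, by Lagrange multipliers. We know of no other proof in
the charged case. Iturriaga and Maderna (\cite{IM}, 2025) gave a short derivation of the
Meyer--Schmidt splitting, working in the inertial frame with the mass inner product, and we share
that point of view. The splitting alone, however, does not identify the essential part, which is
what Theorem 1.1 requires.

The new step here is the choice of unknown. If $b_j$ are the sides of $a$ and $\eta_j$ are the
variations of the sides of $q$, then
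$$ y=\sum_{j}\frac{\bar b_j}{b_j}\,\eta_j $$
satisfies an equation by itself, and this equation is the essential part. No Hessian matrix has to
be evaluated or diagonalized, and the bound $\beta\le 9$ comes with the coefficient.

The other ingredients are known. The symmetric equations (\ref{sides}) for the sides go back to
Lagrange; see Broucke and Lass \cite{BL}. Mutual differences are used to study Hessians of central
configurations by Ferrario \cite{Fe} and Santoprete \cite{Sa}, and complex notation is applied to
the stability of Lagrange points by Vanderbei \cite{Va}. Lemma 2.1 is contained in \cite{PSSY}, and
the change of variables in Theorem 3.3 is the classical passage to pulsating coordinates, as in
\cite{MS}. Everything we use is proved below, apart from the elementary theory of Kepler ellipses.

\medskip
\noindent{\bf Corollary 1.2} {\it The essential monodromy matrix of $q$ is symplectically conjugate
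to that of any elliptic Lagrange solution with the same $(\beta,e)$. Hence the stability diagram of
\cite{MSS,HLS,HW} is valid for the charged problem.}

\smallskip
{\bf Proof.} Theorem 3.3 below applies to both solutions and brings their essential parts to the
same system (\ref{ham}), by periodic symplectic changes of variables. \hb

\medskip
Section 2 contains the equations for the sides and two facts about the triangle. Section 3 proves
Theorem 1.1 and then recovers the explicit Hamiltonian form given in Theorem 3.1 of \cite{ZL}. The
Appendix records which values $\beta$ takes.

\section{Central configurations and the equations for the sides}

Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $\sum_j$ runs over the three such
permutations. Put
\begin{equation}\label{F}
s_j=q_k-q_l,\qquad F_j=\delta_{kl}\frac{s_j}{|s_j|^3},\qquad F=F_1+F_2+F_3 .
\end{equation}
By (\ref{newton}), $\ddot q_k=m_jF_l-m_lF_j$ and $\ddot q_l=m_kF_j-m_jF_k$. Subtracting, and using
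$m_k+m_l=1-m_j$, we get
\begin{equation}\label{sides}
\ddot s_j=-F_j+m_jF .
\end{equation}

Let $q=za$ be an elliptic triangle solution. Since $z$ describes an ellipse, $\mu>0$. Replacing
$(z,a)$ by $(\mu^{-1/3}z,\mu^{1/3}a)$, we may assume $\mu=1$. Since (\ref{newton}) gives
$\sum_jm_j\ddot q_j=0$, we have $\sum_jm_ja_j=0$. We write
\begin{equation}\label{notation}
r=|z|,\qquad b_j=a_k-a_l,\qquad \ve_j=b_j/\bar b_j,\qquad c=\sum_jm_j\ve_j .
\end{equation}
Thus $\sum_jb_j=0$, and $\ve_j$ is the square of the unit vector along the side opposite to $a_j$.

\medskip
\noindent{\bf Lemma 2.1} {\it A non-collinear configuration $a$ with $\sum_jm_ja_j=0$ is central
with $\mu=1$ if and only if $\delta_{kl}=|b_j|^3$ for $j=1,2,3$.}

\smallskip
{\bf Proof.} If $a$ is central with $\mu=1$, the accelerations at $q=a$ are $-a_j$, so
(\ref{sides}) gives $m_jF=(\delta_{kl}|b_j|^{-3}-1)\,b_j$. Hence $F$ is a real multiple of each of
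three non-parallel vectors. So $F=0$ and $\delta_{kl}=|b_j|^3$. Conversely, under these equalities
the right-hand side of (\ref{newton}) at $a$ is $m_k(a_k-a_j)+m_l(a_l-a_j)=-a_j$. \hb

\medskip
\noindent{\bf Lemma 2.2} {\it We have $9|c|^2=9-\beta$.}

\smallskip
{\bf Proof.} The sides $b_k$ and $b_l$ meet at $a_j$, so $\Re(\ve_k\bar\ve_l)=\cos2\theta_j$.
Therefore
$$ 1-|c|^2=\Big(\sum_jm_j\Big)^2-\Big|\sum_jm_j\ve_j\Big|^2
   =\sum_j2m_km_l(1-\cos2\theta_j)=\frac{\beta}{9}. $$
\hb

\section{The essential part of the linearized system}

We denote a variation of $q$ by $\xi\in\C^3$, and give this space the mass inner product
$\langle\xi,\zeta\rangle=\sum_jm_j\xi_j\bar\zeta_j$, with norm $\|\cdot\|$.

\medskip
\noindent{\bf Theorem 3.1} {\it There is a time-independent unitary map $T:\xi\mapsto(g,x,w)$ from
$(\C^3,\langle\cdot,\cdot\rangle)$ to the standard $\C^3$, with $g=\sum_jm_j\xi_j$, which transforms
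the linearization of (\ref{newton}) at $q=za$ into
\begin{equation}\label{normal}
\ddot g=0,\qquad
2r^3\ddot x=x+3\,\frac{z}{\bar z}\,\bar x,\qquad
2r^3\ddot w=w+\sqrt{9-\beta}\;\frac{z}{\bar z}\,\bar w .
\end{equation}}

These three equations are the translation part, the Kepler part and the essential part.

\smallskip
{\bf Proof.} The equation $\ddot g=0$ follows from $\sum_jm_j\ddot q_j=0$. Let $\eta_j=\xi_k-\xi_l$
be the variation of $s_j$, so that $\sum_j\eta_j=0$, and set
$$ y=\sum_j\bar\ve_j\eta_j,\qquad u=\sum_jm_km_l\,\bar b_j\eta_j . $$
The differential of the map $s\mapsto s/|s|^3$ is
$\eta\mapsto-\frac12|s|^{-3}\big(\eta+3(s/\bar s)\bar\eta\big)$. Along $q$ we have $s_j=zb_j$, and
$\delta_{kl}=|b_j|^3$ by Lemma 2.1. So the variations of $F_j$ and $F$ are
$$ -\frac1{2r^3}\Big(\eta_j+3\,\frac z{\bar z}\,\ve_j\bar\eta_j\Big)
   \qquad\mbox{and}\qquad -\frac3{2r^3}\,\frac z{\bar z}\,\bar y, $$
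and the linearization of (\ref{sides}) is
\begin{equation}\label{lin}
2r^3\ddot\eta_j=\eta_j+3\,\frac z{\bar z}\,\big(\ve_j\bar\eta_j-m_j\bar y\big).
\end{equation}
Multiply (\ref{lin}) by $\bar\ve_j$ and sum over $j$. Since $\sum_j\bar\eta_j=0$, we obtain
\begin{equation}\label{yeq}
2r^3\ddot y=y-3\bar c\,\frac z{\bar z}\,\bar y .
\end{equation}
Multiply (\ref{lin}) instead by $m_km_l\bar b_j$ and sum. Since $\bar b_j\ve_j=b_j$ and
$m_1m_2m_3\sum_j\bar b_j=0$, we obtain
\begin{equation}\label{ueq}
2r^3\ddot u=u+3\,\frac z{\bar z}\,\bar u .
\end{equation}

It remains to rescale $u$ and $y$. The vectors ${\bf 1}=(1,1,1)$ and $a/\|a\|$ are orthonormal, and
$g=\langle\xi,{\bf 1}\rangle$. Expanding the definition of $u$ gives
$$ u=\Big(\sum_jm_j\Big)\langle\xi,a\rangle-\Big(\sum_jm_j\bar a_j\Big)g=\langle\xi,a\rangle, $$
and we put $x=u/\|a\|$. The complex linear form $y$ vanishes at $\xi={\bf 1}$, and also at $\xi=a$,
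where it equals $\sum_j\bar b_j$. It is not the zero form: at $\xi=(1,0,0)$ it equals
$\bar\ve_3-\bar\ve_2$, and $b_2,b_3$ are not parallel. So $y$ is a nonzero multiple of the third
coordinate in an orthonormal basis beginning with ${\bf 1}$ and $a/\|a\|$.

Consequently $T\xi=(g,x,w)$, with $w=\kappa y$, is unitary for a suitable value of $|\kappa|>0$,
whatever the argument of $\kappa$. Choose the argument so that $-\bar c\,\kappa/\bar\kappa=|c|$.
Then (\ref{ueq}) and (\ref{yeq}) become the last two equations of (\ref{normal}), because
$3|c|=\sqrt{9-\beta}$ by Lemma 2.2. \hb

\medskip
{\bf Proof of Theorem 1.1.} By Lemma A of the Appendix, $0<\beta\le9$, and there are positive masses
$\hat m_j$ of sum $1$ for which the equilateral triangle has the same $\beta$. Let $\hat a$ be an
equilateral triangle with unit sides and $\sum_j\hat m_j\hat a_j=0$. By Lemma 2.1, $\hat q=z\hat a$
solves the classical problem with these masses, with the same function $z$ as in $q$.

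Apply Theorem 3.1 to $q$ and to $\hat q$, obtaining maps $T$ and $\hat T$. The system (\ref{normal})
involves only $z$ and $\beta$. Hence $S=\hat T^{-1}T$ transforms the linearized system at $q$ into
the one at $\hat q$, and it preserves $g$. As the momenta are $m_j\dot\xi_j$, the symplectic form is
$\Re\big(\langle\dot\xi,\zeta\rangle-\langle\xi,\dot\zeta\rangle\big)$. Since $S$ is an isometry
between the two mass inner products, $(\dot\xi,\xi)\mapsto(S\dot\xi,S\xi)$ is symplectic. \hb

\medskip
\noindent{\bf Remark 3.2} The unknown $y$ is suggested by (\ref{sides}). The three sides are coupled
only through $F$, which vanishes along $q$, and $\bar y$ is the first variation of $F$ up to a
factor depending on $z$. The proof of Theorem 3.1 does not use the periodicity of $z$, so it also
covers parabolic and hyperbolic triangle solutions with $\mu>0$.

\medskip
Theorem 1.1 is now proved. For comparison with the literature we finally write (\ref{normal}) in
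the true anomaly $\theta$. After a reflection of the plane if necessary, the constant
$h=r^2\dot\theta$ is positive, and $r=h^2/(1+e\cos\theta)$. A prime denotes $d/d\theta$. We identify
$\C$ with $\R^2$, write $I$ for the $2\times2$ identity matrix, and write $J$ for the matrix of
multiplication by $i$.

\medskip
\noindent{\bf Theorem 3.3} {\it A periodic linear symplectic change of variables
$(\dot w,w)\mapsto(V,v)$ transforms the essential part into
\begin{equation}\label{ham}
\begin{pmatrix}V\\ v\end{pmatrix}'
=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}
 \begin{pmatrix}I&-J\\ J&I-\dfrac{K_\beta}{1+e\cos\theta}\end{pmatrix}
 \begin{pmatrix}V\\ v\end{pmatrix},
\end{equation}
where $K_\beta=\frac12\diag\big(3+\sqrt{9-\beta},\,3-\sqrt{9-\beta}\big)$. The same change of
variables transforms the Kepler part into (\ref{ham}) with $K_0$ in place of $K_\beta$.}

\smallskip
{\bf Proof.} Put $w=zv/\sqrt h$ and $V=v'+iv$. From $\dot z=(\dot r/r+ih/r^2)z$ we get
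$$ (\dot w,w)=\frac zr\Big(\frac{\sqrt h}{r}\,V+\frac{\dot r}{\sqrt h}\,v,\ \frac r{\sqrt h}\,v\Big). $$
This is a rotation composed with a real $2\times2$ matrix of determinant $1$ acting on the pair
$(V,v)$. It is therefore symplectic, and it is periodic. Since $\dot v=hv'/r^2$ and
$(z^2/r^2)'=2iz^2/r^2$,
$$ \sqrt h\,(z\ddot w-\ddot zw)=\frac d{dt}(z^2\dot v)=\frac{h^2z^2}{r^4}\,(v''+2iv'). $$
By (\ref{normal}) and $\ddot z=-z/r^3$, the left-hand side equals
$z^2\big(3v+\sqrt{9-\beta}\,\bar v\big)/(2r^3)$. Hence
$$ v''+2iv'=\frac{3v+\sqrt{9-\beta}\;\bar v}{2(1+e\cos\theta)}=\frac{K_\beta v}{1+e\cos\theta}. $$
Equivalently, $v'=V-Jv$ and $V'=-JV-v+K_\beta v/(1+e\cos\theta)$, which is (\ref{ham}). The equation
for $x$ in (\ref{normal}) is the equation for $w$ with $\beta$ replaced by $0$. \hb

\medskip
The second matrix in (\ref{ham}) is the matrix $\bar B_2(\theta)$ of \cite[Theorem 3.1]{ZL}.

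\section{Appendix. The values of $\beta$}

\noindent{\bf Lemma A.} {\it Every elliptic triangle solution has $0<\beta\le9$. Each value in
$(0,9]$ is attained by the equilateral triangle with suitable positive masses of sum $1$.}

\smallskip
{\bf Proof.} Every term in the numerator of (\ref{beta}) is positive, and $\beta\le9$ by Lemma 2.2.
Given $\beta\in(0,9]$, let $\tau=\sqrt{1-\beta/9}\in[0,1)$ and
$\hat m=\frac13(1-\tau,\,1-\tau,\,1+2\tau)$. These masses are positive with sum $1$, and
$27(\hat m_1\hat m_2+\hat m_2\hat m_3+\hat m_3\hat m_1)=9(1-\tau^2)=\beta$. \hb

\medskip
In particular, the endpoint $\beta=0$ of the interval $[0,9]$ used in \cite{ZL} occurs only as a
limit.

\end{document}
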